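\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\supp}{\operatorname{supp}}

\title{Repeat multiple-accumulate codes over all fields simultaneously}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\geq 2$ and $\eps>0$. A repeat multiple-accumulate code repeats every symbol of a message $r$ times and then performs $m$ rounds, each consisting of a uniformly random permutation followed by taking prefix sums. We prove that if $m$ is a large constant, then with high probability the resulting integer matrix generates, over every prime field at once, a code whose relative distance is within $\eps$ of the Gilbert--Varshamov bound or above it. In characteristic zero and in every large characteristic the relative distance is at least $1-1/r-\eps$, which matches the Singleton bound up to $\eps$. In such characteristics two rounds already give relative distance $1-\eps$ when $r$ is large; earlier results for two rounds over large fields reach $1/2$. As a corollary we obtain codes of any rational rate such that the code and its dual both approach the Gilbert--Varshamov bound over all prime fields, and both are encoded with a linear number of additions and subtractions. The proofs follow the level sets of the intermediate words, using a union bound whose size does not depend on the field.
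\end{abstract}

\noindent
{\small\bf AMS 2020 Classification:}
{\small primary: 94B65, 60B20; secondary: 15B52, 60C05, 94B05.}

\tableofcontents

\section{Introduction}

Fix an integer $r\geq2$ and let $N=rk$ be large. Denote by $E$ the $N\times k$ matrix which repeats each coordinate $r$ times, and by $A$ the {\it accumulator},
$$
 (Ay)_i=y_1+\dots+y_i,\qquad i\leq N.
$$
Given independent uniformly random $N\times N$ permutation matrices $\sigma_1,\dots,\sigma_m$, set
$$
 G_{r,m}:=A\sigma_m\cdots A\sigma_2A\sigma_1E.
$$
This is an integer matrix, so its columns span a linear code of length $N$ and rate $1/r$ over any field. It is called the {\it repeat multiple-accumulate code}, and for $m=2$ the {\it RAA code}. Encoding takes fewer than $mN$ additions and no multiplications. We study the minimum distance of this code when the field is arbitrary, and in particular when it is much larger than $N$.

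Repeat-accumulate codes were introduced by Divsalar, Jin and McEliece \cite{DJM}, and their distance over $\F_2$ is well understood. One round gives sublinear distance, while two rounds can give linear distance \cite{BMS}. Pfister and Siegel \cite{PS} showed that, at a fixed length, the average weight distribution tends to that of a random linear code as $m\to\infty$. Ravazzi and Fagnani \cite{RF} treated the other order of limits, proving that a large constant number of rounds brings the relative distance arbitrarily close to the binary Gilbert--Varshamov bound. Brehm and Resch \cite{BR} combined accumulators with their inverses to obtain binary codes of rate $1/2$ such that the code and its dual are both close to this bound and both encodable in linear time.

Large fields became important through succinct proof systems, where fast encoding is needed over a field dictated by the application \cite{BFKTWZ, Blaze}. The binary proofs estimate the expected number of codewords of each weight, and this becomes problematic once the field is larger than the length. Akhiani and Zhang \cite{AZ} recently obtained constant relative distances $\delta\leq1/2$ for RAA codes over large finite fields. Khabbazian \cite{Kh} found the order of the probability that the relative distance is below $\delta\leq 1/2$ when the coordinates are multiplied in each round by independent random non-zero scalars. He also considered the matrix $G_{r,2}$ itself, in characteristic larger than $r$ and for $\delta\leq1/10$.

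Over a large field the Gilbert--Varshamov bound at rate $R$ is close to the Singleton bound $1-R$, which no code can exceed. It is therefore natural to ask whether a number of rounds {\it independent of the field} suffices to approach it. To our knowledge this was open even for a single prime $p>N$, and even with random scalars allowed. We give an affirmative answer without scalars, and with one choice of the permutations serving all fields.

For a prime $p$ let
$$
 h_p(x):=x\log_p(p-1)-x\log_px-(1-x)\log_p(1-x),
$$
and for $R\in(0,1)$ let $\delta_p(R)\in(0,1-1/p)$ be the solution of $h_p(x)=1-R$. Set $\delta_0(R):=1-R$. By concavity of $h_p$ we have $\delta_p(R)\leq 1-R$. The simplest form of our main result is the following.

\begin{theor}[Many rounds]\label{t:main}
For every $r\geq2$ and $\eps>0$ there are $m_0$ and $p_0$ such that for each fixed $m\geq m_0$ the following holds with probability $1-O(N^{-1/2})$. Over every field $F$, the code generated by $G_{r,m}$ has minimum distance at least
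$$
 \big(\delta_p(1/r)-\eps\big)N,\qquad\mbox{where }p=\operatorname{char}F.
$$
If $p=0$ or $p\geq p_0$, then the minimum distance is at least $(1-1/r-\eps)N$.
\end{theor}

The bound has to involve the characteristic rather than the size of $F$. Indeed, the distance is determined by ranks of integer submatrices, and these are the same over $F$ and over its prime field. The general version, Theorem~\ref{t:general}, allows any rational rate and controls all level sets of a codeword, not only its zero set. At small rates two rounds suffice.

\begin{theor}[Two rounds]\label{t:two}
For every $\eps\in(0,1)$ there are $r_0$ and $p_0$ such that for each fixed $r\geq r_0$ the following holds with probability $1-O(N^{1-r/6})$. Over every field of characteristic zero or at least $p_0$, no value occurs $\eps N$ or more times in a non-zero word of the code generated by $G_{r,2}$. In particular, the minimum distance is at least $(1-\eps)N$.
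\end{theor}

Appending rounds which use $A^{-1}$ in place of $A$ takes care of the dual code. This extends the existence statement of \cite{BR} from $\F_2$ to all fields and all rational rates.

\begin{cor}[A code and its dual]\label{c:dual}
Let $R\in(0,1)$ be rational and let $\eps>0$. There are $C$ and $p_0$ such that, whenever $N$ is large and $RN$ is an integer, there exist integer matrices $G$ of size $N\times RN$ and $G'$ of size $N\times(1-R)N$ with the following properties.
\begin{itemize}
\item Each of $G$ and $G'$ can be applied to a vector using $CN$ additions and subtractions.
\item Over every field, of characteristic $p$ say, they generate mutually dual codes of relative distances at least $\delta_p(R)-\eps$ and $\delta_p(1-R)-\eps$.
\item Let $V$ be an abelian group on which multiplication by each prime less than $p_0$ is bijective. Then the map $x\mapsto((Gx)_i)_{i\in I}$ from $V^{RN}$ to $V^I$ is injective whenever $|I|>(R+\eps)N$, and surjective whenever $|I|<(R-\eps)N$.
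\end{itemize}
\end{cor}

Other constructions of linear-time encodable codes near these bounds are known, with encoders that depend on the alphabet: see Guruswami and Indyk \cite{GI} for the Singleton bound, and Druk and Ishai \cite{DI} for the Gilbert--Varshamov bound. For dense random sign matrices over the reals, a related question was studied in \cite{FSSZ}. Our results are asymptotic and concern distance only; we do not address decoding. For the last assertion of Theorem~\ref{t:main} the proof gives $m_0,p_0\leq\exp(O(1/\eps))$, and we have not tried to optimize the number of rounds.

We now describe the three main components of the proof.

\medskip

\noindent{\bf Almost constant words and words with many levels.}
We classify a word by the size of its largest level set. A division of this kind was used by Litvak, Lytova, Tikhomirov, Tomczak-Jaegermann and Youssef \cite{LLTTY} for null vectors of random regular digraphs. The point is that a word with small level sets has many rearrangements, so a random permutation is very unlikely to carry it to a prescribed word. We show that every non-zero message passes, in some round, through a word all of whose level sets are small. The next permutation alone then prevents the final word from having too many zeros, whatever the later rounds do.

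\medskip

\noindent{\bf A union bound which does not see the field.}
We regard the message as a tuple of indeterminates and expose the permutations one entry at a time. Each equality between coordinates either follows from the equalities met earlier, or lowers the dimension of the space of candidate messages, or reveals the characteristic. The last two cases can happen only a limited number of times, and we take the union bound over these times. This resembles the fingerprint argument of Kleitman and Winston \cite{KW} and the certificates used for punctured Reed--Solomon codes in \cite{GZ, AGL}. As in the work of Nguyen and Wood \cite{NW}, all primes can be handled together because a non-zero minor has few prime divisors.

\medskip

\noindent{\bf Growth of the number of levels.}
The output of a round is a random walk whose steps are the entries of the input. If the input is not almost constant and the characteristic is large, this walk has a large level set with probability at most $e^{-cN}$. Over $m$ rounds these estimates multiply to $e^{-cmN}$, while the union bound costs only about $(2em)^N$. This comparison determines $m_0$.

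\medskip

The union bound is set up in Section~\ref{s:union}. Almost constant words are excluded in Section~\ref{s:const}, the growth of the number of levels is established in Section~\ref{s:levels}, and the proofs are completed in Section~\ref{s:proof}. Apart from standard concentration and entropy estimates, the paper is self-contained.

\section{Preliminaries}

Throughout, $N$ is sufficiently large in terms of the fixed parameters, such as the rate and the number of rounds. Implicit constants may depend on these parameters but never on the field. We write $[N]=\{1,\dots,N\}$ and
$$
 \binom{Q}{\leq d}:=\sum_{0\leq i\leq d}\binom Qi,
$$
which is at most $(eQ/d)^d$ for real $0<d\leq Q$. Put $f(w):=w\ln(eN/w)$ and $f(0):=0$. For integers $0\leq w\leq N$,
\begin{equation}\label{e:binom}
 \binom Nw\geq e^{f(w)-w}\qquad\mbox{and}\qquad\binom{N}{\leq w/2}\leq 2^we^{f(w)/2}.
\end{equation}

A {\it word} is a finite sequence $y=(y_i)$ of elements of an abelian group. Its {\it weight} is $|\supp y|$, and its {\it level sets} are the sets $\{i:y_i=c\}$. We denote by $\lev(y)$ the size of the largest level set, and we call
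$$
 s(y):=\min_c|\{i:\,y_i\neq c\}|
$$
the {\it spread} of $y$. Thus $s(y)=N-\lev(y)$ for a word of length $N$. The spread cannot increase when entries are deleted or when a homomorphism is applied to all entries. Integer matrices act on words over any abelian group. A permutation $\sigma$ acts by $(\sigma y)_i=y_{\sigma(i)}$, and $(A^{-1}y)_i=y_i-y_{i-1}$ with $y_0:=0$.

A {\it specialization} of a lattice $\Lambda=\Z^n$ is an additive homomorphism $\varphi$ from $\Lambda$ to some field. We apply it to words entrywise; this commutes with the action of integer matrices. Every vector in $F^n$ is a specialization of the word formed by the standard basis vectors of $\Lambda$.

\subsection{The general model}\label{s:model}

Fix integers $1\leq\kappa<b$ and a $(b-\kappa)\times\kappa$ integer matrix $P$ having an entry $\pm1$ in every row and in every column. Over any field, the vectors $(x,Px)$ form a code of length $b$ and distance at least $2$, which we call the {\it local code}. Let $N$ be divisible by $b$, and put $R:=\kappa/b$ and $k:=RN$. From now on $E$ denotes the direct sum of $N/b$ copies of the map $x\mapsto(x,Px)$; the corresponding intervals of $b$ coordinates are called {\it blocks}. Repetition is the case $\kappa=1$, $b=r$, with all entries of $P$ equal to $1$.

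Fix $T_1,\dots,T_M\in\{A,A^{-1}\}$ and let $\sigma_1,\dots,\sigma_M$ be independent uniform permutations. A message $x\in F^k$ produces the words
\begin{equation}\label{e:words}
 y^0:=Ex,\qquad y^t:=T_t\sigma_ty^{t-1}\quad(1\leq t\leq M).
\end{equation}
If $x\neq0$, all of them are non-zero. Products of boundedly many of these matrices and of the inverses of the square ones have entries of size $N^{O(1)}$. For this reason the norm assumptions in Sections~\ref{s:union} and~\ref{s:levels} hold in all our applications.

\subsection{Anti-concentration}

We need a version of the Littlewood--Offord--Erd\H{o}s inequality \cite{Er} for sampling without replacement.

\begin{lemma}\label{l:LO}
Let $V$ be either a finite vector space over $\F_p$ or a finitely generated torsion-free abelian group; in the second case read $1/p$ as $0$. Let $z$ be a word over $V$ of length at most $N$ with $s(z)\geq v$, and let $1\leq j\leq v/4$. Then the sum of $j$ entries of $z$, sampled uniformly without replacement, takes any given value with probability at most
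$$
 \frac1p+3\sqrt{\frac{N}{jv}}.
$$
\end{lemma}

\begin{proof}
Let $d_1,\dots,d_U\in V$ be non-zero and let $\xi_1,\dots,\xi_U$ be independent fair bits. For a Haar random character $\chi$ of $V$, each $\chi(d_i)$ is uniform on the $p$-th roots of unity or on the unit circle. By Fourier inversion and H\"older's inequality,
\begin{equation}\label{e:LO}
 \Prob\Big\{\sum_i\xi_id_i=c\Big\}\leq\Exp\prod_i\Big|\frac{1+\chi(d_i)}2\Big|
 \leq\frac1p+\int_{-1/2}^{1/2}\cos^U(\pi x)\,dx\leq\frac1p+\frac2{\sqrt{1+U}}.
\end{equation}

Generate the sample by drawing $j$ disjoint pairs of entries and choosing one member of each pair by a fair coin. Let $U$ be the number of pairs whose members differ. When the second member of a pair is drawn, at least $v-2j\geq v/2$ of the remaining entries differ from the first. Hence $U$ stochastically dominates a binomial variable with parameters $j$ and $v/(2N)$, and so $\Exp(1+U)^{-1}\leq2N/(jv)$. It remains to apply \eqref{e:LO} conditionally on the pairs and to use Jensen's inequality.
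\end{proof}

\section{A union bound over all fields}\label{s:union}

In this section $\Lambda=\Z^n$ with $n\leq3N$. Fix $Q\geq1$. A {\it label} is a triple $(J,j,\nu)$ with
$$
 J\subset[Q],\qquad|J|\leq n+1,\qquad j\in J\cup\{\infty\},\qquad\nu\in[5N^2].
$$
The number of labels is at most
\begin{equation}\label{e:labels}
 N^4\binom{Q}{\leq n+1}.
\end{equation}
A label and a sequence of {\it test vectors} $u_1,\dots,u_Q\in\Lambda$ define a chain of subgroups $\{0\}=K_0\subset K_1\subset\dots\subset K_Q\subset\Lambda$ as follows.
\begin{itemize}
\item If $i\notin J$, then $K_i:=K_{i-1}$.
\item If $i\in J$ and $i<j$, then $K_i$ is the intersection of $\Lambda$ with the rational span of $K_{i-1}$ and $u_i$.
\item If $i=j$, then $K_i:=K_{i-1}+p\Lambda$, where $p$ is the $\nu$-th smallest prime satisfying $u_i\in K_{i-1}+p\Lambda$. If there is no such prime, then $K_i:=\Lambda$.
\item If $i\in J$ and $i>j$, then $K_i:=K_{i-1}+\Z u_i$.
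\end{itemize}
For a fixed label, $K_i$ is a function of $u_1,\dots,u_i$ only. We say that the label {\it fits} a specialization $\varphi:\Lambda\to F$ if for every $i\leq Q$
\begin{itemize}
\item[(F1)] $K_i\subset\ker\varphi$;
\item[(F2)] $\varphi(u_i)=0$ implies $u_i\in K_i$;
\item[(F3)] either $\Lambda/K_i$ is torsion-free, or $F$ has characteristic $p>0$ and $\Lambda/K_i$ is a vector space over $\F_p$.
\end{itemize}

\begin{lemma}\label{l:fit}
If the test vectors have Euclidean norms at most $e^N$, then every specialization is fitted by some label.
\end{lemma}

\begin{proof}
We build the label while running through $i=1,\dots,Q$, and put $i$ into $J$ exactly when $\varphi(u_i)=0$ and $u_i\notin K_{i-1}$. Consider such an $i$, and suppose that $j$ has not been chosen yet. Then $\Lambda/K_{i-1}$ is a lattice, so $u_i\equiv gu$ modulo $K_{i-1}$ for an integer $g\geq1$ and some $u\in\Lambda$ whose image in this lattice is primitive. By (F1) at the previous step, $g\varphi(u)=0$.

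If $\varphi(u)=0$, we use the second rule, which gives $K_i=K_{i-1}+\Z u\subset\ker\varphi$. Otherwise $F$ has a positive characteristic $p$ dividing $g$. The earlier test vectors with indices in $J$ span $K_{i-1}$ over $\Q$, and together with $u_i$ they are linearly independent. Their exterior product with $u_i$ is thus a non-zero integer vector divisible by $g$, and Hadamard's inequality gives $g\leq e^{nN}$. The primes $q$ with $u_i\in K_{i-1}+q\Lambda$ are the prime divisors of $g$, so there are at most $\log_2g\leq5N^2$ of them. We set $j:=i$ and choose $\nu$ so that the third rule selects $p$. Then $u_i\in K_i\subset\ker\varphi$. From then on the fourth rule preserves (F1)--(F3). If $j$ is never chosen, we set $j:=\infty$ and $\nu:=1$.

Each element of $J$ before $j$ lowers the rank of the quotient by one. At step $j$ this rank becomes the dimension over $\F_p$, and each later element of $J$ lowers the dimension by one. Hence $|J|\leq n+1$.
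\end{proof}

Our first application bounds the probability that many entries of a randomly permuted word are predicted correctly in some specialization.

\begin{lemma}\label{l:predict}
Let $z\in\Lambda^N$, $I\subset[N]$, $L>0$, and let $\sigma$ be a uniform permutation. For $i\in I$ let $g_i\in\Lambda$ be a function of $\sigma(1),\dots,\sigma(i-1)$ such that always $\|z_{\sigma(i)}-g_i\|_2\leq e^N$. Denote by $\mathcal E$ the event that some specialization $\varphi$ satisfies
$$
 \lev(\varphi z)\leq L\qquad\mbox{and}\qquad\varphi(z_{\sigma(i)})=\varphi(g_i)\quad\mbox{for all }i\in I.
$$
\begin{itemize}
\item[(a)] If $\beta\in(0,1)$, $L=(1-\beta)N$, the set $I$ contains all multiples of $b$ in $[N]$, and $n+2\leq\beta N/(4b)$, then
$$
 \Prob(\mathcal E)\leq N^4\binom{N}{\leq n+1}\exp\big(-\beta^2N/(8b)\big).
$$
\item[(b)] If $I=[N]$, $n+1\leq(1-\eps/2)N$, and $L=\theta N$ with $2e\theta\leq\eps$, then
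$$
 \Prob(\mathcal E)\leq N^4\,2^N(2e\theta/\eps)^{\eps N/2}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
Take $Q=N$, with $u_i:=z_{\sigma(i)}-g_i$ for $i\in I$ and $u_i:=0$ otherwise. If $\varphi$ witnesses $\mathcal E$ and the label $(J,j,\nu)$ fits $\varphi$, then for each $i\in I\setminus J$,
$$
 \lev(z\bmod K_{i-1})\leq L\qquad\mbox{and}\qquad z_{\sigma(i)}\in g_i+K_{i-1}.
$$
For a fixed label, $K_{i-1}$ and $g_i$ are determined by $\sigma(1),\dots,\sigma(i-1)$. Given these values, the displayed event has probability at most $L/(N-i+1)$. By Lemma~\ref{l:fit} and \eqref{e:labels},
$$
 \Prob(\mathcal E)\leq N^4\binom{N}{\leq n+1}\max_{|J|\leq n+1}\prod_{i\in I\setminus J}\min\Big(1,\frac{L}{N-i+1}\Big).
$$
In case (a), at least $\beta N/(4b)$ elements of $I\setminus J$ do not exceed $\beta N/2$, and each contributes a factor at most $(1-\beta)/(1-\beta/2)\leq e^{-\beta/2}$. In case (b), there are at least $d:=\lceil\eps N/2\rceil$ factors, and their denominators are distinct positive integers. So the product is at most $(\theta N)^d/d!\leq(2e\theta/\eps)^{\eps N/2}$.
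\end{proof}

\section{Almost constant words}\label{s:const}

In this section we fix an integer $a\geq0$ and assume that
\begin{equation}\label{e:start}
 T_1=\dots=T_a=A^{-1},\qquad T_{a+1}=T_{a+2}=T_{a+3}=A.
\end{equation}
The case $a>0$ is needed only for dual codes. Our aim is the following statement. It is essential that $\delta$ does not depend on the total number of rounds.

\begin{prop}\label{p:spread}
There is $\delta=\delta(a,b)>0$ such that, under \eqref{e:start}, with probability $1-O(N^{-1/2})$ every non-zero message over every field satisfies
$$
 s(y^t)\geq\delta N\qquad\mbox{for all }a+3\leq t\leq M.
$$
\end{prop}

\subsection{Counting supports}

Call a pair $(S',S)$ of subsets of $[N]$ {\it compatible} if for all $2\leq i\leq N$ we have $i\in S'$ when exactly one of $i-1,i$ belongs to $S$, and $i\notin S'$ when neither does. In this case
\begin{equation}\label{e:compat}
 S'\subset S\cup(S+1)\cup\{1\},\qquad\mbox{so that}\qquad|S'|\leq2|S|+1.
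\end{equation}
For any word $y$ and any value $c$, the sets $S'=\supp A^{-1}y$ and $S=\{i:y_i\neq c\}$ are compatible. The next lemma replaces the weight enumerator of the binary accumulator used in \cite{DJM, BMS}.

\begin{lemma}\label{l:count}
\begin{itemize}
\item[(a)] The number of compatible pairs with $|S'|=w$ and $|S|=h$ is at most $8^{w+h+1}e^{f(w)/2}$.
\item[(b)] Let $w\geq1$ and $1\leq h\leq N$. The probability that a uniformly random $w$-element set $S'$ is compatible with some $S$ of size at most $h$ does not exceed $(10^4h/N)^{w/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Split $S$ into maximal intervals, and call an interval inner if it contains neither $1$ nor $N$. The first point of an inner interval and the successor of its last point belong to $S'$, so there are at most $w/2$ inner intervals. The set $S$ is determined by the list of lengths of its intervals (at most $2^h$ choices), by $S\cap\{1,N\}$, and by the left endpoints of the inner intervals. Given $S$, there are at most $2^{2h+1}$ choices for $S'$, by \eqref{e:compat}. Now use \eqref{e:binom}.

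(b) By \eqref{e:compat} we may assume that $w\leq3h$. The points $i_1<\dots<i_w$ of $S'$ cut $[N]$ into the $w+1$ intervals
$$
 [1,i_1),\ [i_1,i_2),\ \dots,\ [i_w,N+1),
$$
the first of which may be empty. If $(S',S)$ is compatible, each of them is contained in $S$ or disjoint from $S$, and of any two consecutive ones at least one is contained in $S$. Hence some $d:=\lceil w/2\rceil$ of the intervals have total length at most $h$. Choosing these intervals, their lengths, and the remaining lengths, we see that the number of possible sets $S'$ is at most
$$
 2^{w+1}\,\frac{(4h)^d}{d!}\,\frac{(2N)^{w-d}}{(w-d)!}\leq32^w\Big(\frac hN\Big)^d\frac{N^w}{w!}\leq(32e)^w\Big(\frac hN\Big)^{w/2}\binom Nw.
$$
Finally, $(32e)^2<10^4$.
\end{proof}

\begin{lemma}\label{l:sparse}
There is $\beta=\beta(a,b)>0$ such that, under \eqref{e:start}, with probability $1-O(N^{-1/2})$ no non-zero message over any field satisfies $s(y^t)\leq\beta N$ for all $0\leq t\leq a+3$.
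\end{lemma}

\begin{proof}
Take $\beta<1/(4b)$ and consider such a message. Let $S_t$ be the set of positions where $y^t$ differs from its most frequent value, and let $w_t:=|S_t|\leq\beta N$. The corresponding set for $\sigma_{t+1}y^t$ is $\widetilde S_t:=\sigma_{t+1}^{-1}(S_t)$.

We have $y^t=A^{-1}\sigma_ty^{t-1}$ for $1\leq t\leq a$, and $\sigma_{t+1}y^t=A^{-1}y^{t+1}$ for $a\leq t\leq a+2$. In both cases \eqref{e:compat} shows that $y^t$ has weight at most $2\beta N+1<N/2$, whence $S_t=\supp y^t\neq\emptyset$. Therefore
\begin{equation}\label{e:chain}
\begin{split}
 &(S_t,\widetilde S_{t-1})\mbox{ is compatible for }1\leq t\leq a,\\
 &(\widetilde S_{t-1},S_t)\mbox{ is compatible for }a<t\leq a+3.
\end{split}
\end{equation}
Next, some block is disjoint from $S_0$. Hence the constant vector whose entries equal the most frequent value of $y^0$ belongs to the local code. Since this code has distance at least $2$, no block meets $S_0$ in exactly one point, and so $S_0$ meets at most $w_0/2$ blocks. By \eqref{e:binom} there are at most $C^{w_0}e^{f(w_0)/2}$ such sets. Here and below $C$ depends only on $a$ and $b$.

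These conditions on the sets do not involve the field. Fix $w_0,\dots,w_{a+2}$. We estimate the expected number of tuples $(S_0,\dots,S_{a+2})$ of these sizes which satisfy the conditions for some $S_{a+3}$ of size at most $\beta N$. For fixed sets $S_t$, the sets $\widetilde S_t$ are independent and uniform. Thus a round $t\leq a+2$ contributes the number of compatible pairs of the prescribed sizes divided by $\binom N{w_{t-1}}$, while the last round contributes the probability from Lemma~\ref{l:count}(b). By Lemma~\ref{l:count}(a) and \eqref{e:binom}, the expectation is at most
$$
 C^{1+w_0+\dots+w_{a+2}}\,\beta^{w_{a+2}/2}\,e^{\Sigma},
$$
where
$$
 \Sigma=\frac{f(w_0)}2+\sum_{t=1}^a\frac{f(w_t)}2+\frac{f(w_a)+f(w_{a+1})}2-\sum_{t=0}^{a+1}f(w_t)
 =-\frac12\sum_{\substack{0\leq t\leq a+1\\ t\neq a}}f(w_t).
$$
We have $w_{a+1}\geq1$, and $w_a\leq3w_{a+1}$ by \eqref{e:compat}. Summing over the sizes and enlarging $C$, we bound the probability in question by
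$$
 C\Big(1+\sum_{1\leq w\leq\beta N}(Cw/N)^{w/2}\Big)^{a}\,\sum_{1\leq w\leq\beta N}(Cw/N)^{w/2}\,\sum_{w\geq1}(C\beta)^{w/2}.
$$
If $C\beta\leq1/4$, then $(Cw/N)^{w/2}\leq(Cw/N)^{1/2}2^{1-w}$ for $1\leq w\leq\beta N$, and the whole expression is $O(N^{-1/2})$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:spread}}

Discarding the later rounds, we may assume that $t=M$. Let $\beta$ be given by Lemma~\ref{l:sparse}. We choose $\beta_1<\beta$ small in terms of $\beta$ and $b$, and then $\delta<\beta_1$ small in terms of $\beta_1$ and $b$. We claim that, outside an event of exponentially small probability, every message over every field has the following two properties.
\begin{itemize}
\item[(i)] If $s(y^M)\leq\delta N$, then $s(y^0)\leq\beta_1N$.
\item[(ii)] If $s(y^0)\leq\beta_1N$ and $s(y^M)\leq\beta_1N$, then $s(y^t)\leq\beta N$ for all $t\leq M$.
\end{itemize}
Together with Lemma~\ref{l:sparse} this proves the proposition.

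For $S\subset[N]$ let $Z_S$ be the word over $\Z^{|S|+1}$ which has distinct basis vectors at the positions in $S$ and the remaining basis vector at all other positions. Any word over a field which is constant outside $S$ is a specialization of $Z_S$.

To prove (i), fix $S$ with $|S|\leq\delta N$, condition on $\sigma_2,\dots,\sigma_M$, and put
$$
 z:=(T_M\sigma_M\cdots T_2\sigma_2T_1)^{-1}Z_S.
$$
If $y^M=\varphi Z_S$, then $y^0=\sigma_1^{-1}\varphi z$. The last entry in each block of $y^0$ is a fixed integer combination of the preceding entries of this block. The same combinations of the entries of $\sigma_1^{-1}z$ give predictions $g_i$ for all multiples $i$ of $b$. Lemma~\ref{l:predict}(a), applied with the permutation $\sigma_1^{-1}$, shows that (i) fails with probability at most
$$
 \binom{N}{\leq\delta N}N^4\binom{N}{\leq\delta N+2}\exp\big(-\beta_1^2N/(8b)\big).
$$

To prove (ii), fix $1\leq t<M$ and sets $S,S'$ of size at most $\beta_1N$, and condition on all permutations except $\sigma_{t+1}$. Over the lattice $\Z^{|S|+1}\oplus\Z^{|S'|+1}$ define the words
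$$
 z:=T_t\sigma_t\cdots T_1\sigma_1Z_S,\qquad g:=(T_M\sigma_M\cdots\sigma_{t+2}T_{t+1})^{-1}Z_{S'}.
$$
If $y^0=\varphi Z_S$ and $y^M=\varphi Z_{S'}$, then $y^t=\varphi z$ and $\sigma_{t+1}\varphi z=\varphi g$. By Lemma~\ref{l:predict}(a) with $I=[N]$, property (ii) fails with probability at most
$$
 M\binom{N}{\leq\beta_1N}^2N^4\binom{N}{\leq2\beta_1N+3}\exp\big(-\beta^2N/(8b)\big).
$$
Both bounds are exponentially small for a suitable choice of $\beta_1$ and $\delta$, and this choice does not depend on $M$. \qed

\section{Words with many levels}\label{s:levels}

We now show that in large characteristic a word of large spread is unlikely to keep a large level set through consecutive rounds. The spread is allowed to be sublinear, as required for Theorem~\ref{t:two}.

\begin{prop}\label{p:levels}
For every $\theta\in(0,1)$ there are $\gamma>0$ and $p_0$ with the following property. Fix $m\geq1$ and let $N$ be large. Let $n\leq N$, let $Y^0\in(\Z^n)^N$ be a non-random word with entries of norm at most $e^{N/2}$, and put $Y^t:=A\sigma_tY^{t-1}$ for $1\leq t\leq m$. Assume that
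$$
 N^{3/5}\leq w\leq N\qquad\mbox{and}\qquad n+2m+1\leq\gamma mw.
$$
Then the probability that some specialization $\varphi$, into a field of characteristic zero or at least $p_0$, satisfies
\begin{equation}\label{e:stuck}
 s(\varphi Y^{t-1})\geq w\quad\mbox{and}\quad\lev(\varphi Y^t)\geq\theta N\qquad\mbox{for all }1\leq t\leq m
\end{equation}
is at most
$$
 N^4\binom{2mN}{\leq n+2m+1}e^{-\gamma mw}.
$$
\end{prop}

\begin{proof}
Set
$$
 B:=2\cdot10^7\theta^{-5},\qquad p_0:=240\,\theta^{-2},\qquad\gamma:=\frac{\theta}{100B},
$$
and
$$
 \tau:=\lceil\theta N/4\rceil,\qquad v:=\theta w/8,\qquad L:=\lceil BN/w\rceil.
$$
Then $L\leq2BN/w$, and $L\leq v/4$ because $w\geq N^{3/5}$ and $N$ is large. Call the last $\tau$ positions of $[N]$ the {\it tail}. Starting from position $1$, form $\lfloor(N-\tau)/L\rfloor$ consecutive {\it segments} of length $L$.

Let $\Lambda$ be obtained from $\Z^n$ by adding $2m$ new basis vectors $c_t,d_t$, $t\leq m$. We use $Q=2mN$ test vectors, listed round by round. Those of round $t$ are
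$$
 Y^{t-1}_1-c_t,\ \dots,\ Y^{t-1}_N-c_t,\quad\mbox{followed by}\quad Y^t_1-d_t,\ \dots,\ Y^t_N-d_t.
$$
Given $\sigma_1,\dots,\sigma_{t-1}$, the first $N$ of them are known, and $Y_i^t-d_t$ is a function of $\sigma_t(1),\dots,\sigma_t(i)$.

\smallskip

\noindent{\it Step 1: two unlikely events.}
Fix a label $(J,j,\nu)$ and a round $t$, and condition on $\sigma_1,\dots,\sigma_{t-1}$. Let $W$ be the set of all $i$ such that $Y^{t-1}_i-c_t$ does not belong to the subgroup of the chain obtained right after this test. The set $W$ does not depend on $\sigma_t$. Denote by $\mathcal E_t'$ the event that $|W|\geq w$ but $\sigma_t(i)\in W$ for fewer than $v$ positions $i$ of the tail. If $|W|\geq w$, the number of such positions is hypergeometric with mean at least $2v$. The Chernoff bound, which is valid for sampling without replacement \cite{Ho}, gives
$$
 \Prob(\mathcal E'_t)\leq e^{-\theta w/32}.
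$$

Now consider a segment $\{i_0+1,\dots,i_0+L\}$, and let $K$ be the subgroup of the chain just before the test $Y^t_{i_0+1}-d_t$. Call the segment {\it bad} if
\begin{itemize}
\item[(1)] $\Lambda/K$ is torsion-free or is a vector space over $\F_p$ with $p\geq p_0$;
\item[(2)] the unused entries $Y^{t-1}_{\sigma_t(i)}$, $i>i_0$, form modulo $K$ a word of spread at least $v$;
\item[(3)] $Y^t_i-d_t\in K$ for at least $\theta L/4$ positions $i$ of the segment.
\end{itemize}
The subgroup $K$ and conditions (1) and (2) are determined by $\sigma_t(1),\dots,\sigma_t(i_0)$. Moreover, $Y^t_{i_0+l}-Y^t_{i_0}$ is the sum of $l$ unused entries sampled without replacement (with $Y^t_0:=0$). By Lemma~\ref{l:LO} and Markov's inequality, the segment is bad with conditional probability at most
$$
 \frac4{\theta L}\sum_{l=1}^L\Big(\frac1{p_0}+3\sqrt{\frac{N}{lv}}\Big)\leq\frac4\theta\Big(\frac1{p_0}+\frac{17}{\sqrt{\theta B}}\Big)\leq\frac\theta{30}.
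$$
So the number of bad segments is dominated by a binomial variable with mean at most $\theta N/(30L)$. Let $\mathcal E''_t$ be the event that this number is at least $\theta N/(4L)$. Then
$$
 \Prob(\mathcal E''_t)\leq(4e/30)^{\theta N/(4L)}\leq e^{-\theta w/(8B)}.
$$
Put $\mathcal E_t:=\mathcal E_t'\cup\mathcal E_t''$. This event is determined by $\sigma_1,\dots,\sigma_t$, and for large $N$ we have shown that
\begin{equation}\label{e:round}
 \Prob(\mathcal E_t\,|\,\sigma_1,\dots,\sigma_{t-1})\leq e^{-2\gamma w}.
\end{equation}

\smallskip

\noindent{\it Step 2: these events occur in half of the rounds.}
Call a round {\it quiet} if at most $2\gamma w$ of its tests have indices in $J$. This depends on the label only. Since $|J|\leq n+2m+1\leq\gamma mw$, at least $m/2$ rounds are quiet.

Suppose that $\varphi$ satisfies \eqref{e:stuck}. Extend it to $\Lambda$ by letting $\varphi(c_t)$ be a most frequent value of $\sigma_t\varphi Y^{t-1}$ on the tail, and $\varphi(d_t)$ a most frequent value of $\varphi Y^t$. By Lemma~\ref{l:fit} some label fits the extension. We claim that, for this label, $\mathcal E_t$ occurs in every quiet round.

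By (F1) and (F2), $W=\{i:\varphi(Y^{t-1}_i)\neq\varphi(c_t)\}$, so $|W|\geq w$. Assume that $\mathcal E'_t$ does not occur. Then the restriction of $\sigma_t\varphi Y^{t-1}$ to the tail has spread at least $v$. The entries of the tail are unused at the start of each segment, so (F1) implies (2) for all segments. Condition (1) follows from (F3).

Let $D:=\{i:\varphi(Y^t_i)=\varphi(d_t)\}$, so that $|D|\geq\theta N$. Discard the positions outside the segments. Discard also each segment for which one of the tests $Y^t_i-d_t$ has its index in $J$. As the round is quiet, we lose at most
$$
 \tau+L+2\gamma wL\leq\theta N/4+1+L+4\gamma BN\leq\theta N/2
$$
positions. Along each remaining segment the chain is constant. Hence, by (F2), such a segment is bad as soon as it contains $\theta L/4$ points of $D$. The remaining segments which are not bad therefore contain at most $\theta N/4$ points of $D$ in total. So the bad segments contain at least $\theta N/4$ points, and $\mathcal E_t''$ occurs. This proves the claim.

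By \eqref{e:round}, for a fixed label the probability that $\mathcal E_t$ occurs in all quiet rounds is at most $e^{-\gamma mw}$. Summing over the labels with the help of \eqref{e:labels} completes the proof.
\end{proof}

\section{Proofs of the main results}\label{s:proof}

\subsection{Small characteristic}

The finitely many primes below $p_0$ can be treated one at a time by counting words, as was done for $p=2$ in \cite{PS, RF}. We give a short entropy argument. For $z\in\F_p^N$ let $H(z)$ be the entropy, in natural logarithms, of the empirical distribution of the entries of $z$. Recall that $z$ has at least $(N+1)^{-p}e^{NH(z)}$ distinct rearrangements.

\begin{lemma}\label{l:small}
For every prime $p$ and all $\delta,\eta>0$ there is $c>0$ such that, for large $N$ and every $z\in\F_p^N$ of weight at least $\delta N$,
$$
 \Prob\{H(A\sigma z)\leq\ln p-\eta\}\leq e^{-cN}.
$$
\end{lemma}

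\begin{proof}
For $y\in\F_p^N$ put $y_0:=0$, and call the law of $(U,U'):=(y_{i-1},y_i)$, with $i$ uniform on $[N]$, the {\it pair type} of $y$. The laws of $U$ and $U'$ are within $1/N$ in total variation. At most $e^{NH(U'|U)}$ words have a given pair type, because each of them has probability $e^{-NH(U'|U)}$ under the Markov chain which starts at $0$ and has the corresponding transition probabilities. If $y$ is a possible value of $A\sigma z$, then $U'-U$ is distributed as a random entry of $z$. Hence $A\sigma z$ has a given pair type with probability at most
$$
 (N+1)^p\exp\big(NH(U'|U)-NH(U'-U)\big)=(N+1)^p\exp\big(-N\,I(U;U'-U)\big),
$$
where $I$ denotes mutual information.

Consider laws on $\F_p^2$ with $\Prob\{U'\neq U\}\geq\delta$ and $H(U')\leq\ln p-\eta$. If such a law has equal marginals, then $I(U;U'-U)>0$. Otherwise the common marginal would be stationary for a random walk on $\F_p$ whose step is not identically zero, and would thus be uniform. By compactness, the mutual information is bounded below by a positive constant over all such laws with sufficiently close marginals. Since there are at most $(N+1)^{p^2}$ pair types, the lemma follows.
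\end{proof}

\subsection{Completion of the proofs}

We can now prove the general form of Theorem~\ref{t:main}. We use the notation of Subsection~\ref{s:model}.

\begin{theor}[Level sets of codewords]\label{t:general}
Fix a local code of rate $R$, integers $a\geq0$ and $\ell\geq1$, and $\eps\in(0,1)$. There are $m_0$ and $p_0$ with the following property. Fix $m\geq m_0$ and $M\geq a+m$, and assume that
$$
 T_t=A^{-1}\ \mbox{ for }t\leq a,\qquad T_t=A\ \mbox{ for }a<t\leq a+m,
$$
the remaining $T_t\in\{A,A^{-1}\}$ being arbitrary. Then with probability $1-O(N^{-1/2})$ the following holds for every field $F$ and every non-zero message over $F$.
\begin{itemize}
\item[(i)] If $F$ has characteristic zero or at least $p_0$, then any $\ell$ level sets of $y^M$ together contain fewer than $(R+\eps)N$ positions.
\item[(ii)] If $F$ has characteristic $p$ with $0<p<p_0$, then $y^M$ has weight at least $(\delta_p(R)-\eps)N$.
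\end{itemize}
\end{theor}

\begin{proof}
Let $\delta$ be given by Proposition~\ref{p:spread}, and let $\mathcal G$ be the event described there. It is enough to show that the probability that $\mathcal G$ holds and the conclusion fails is exponentially small. Put
$$
 \theta:=\frac\eps{2e}\,(4\ell+4)^{-2/\eps},\qquad m':=m-3,
$$
and take $\gamma$ and $p_0$ from Proposition~\ref{p:levels}. The numbers $\delta$, $\theta$, $\gamma$ and $p_0$ do not depend on $m$ or $M$.

\smallskip

\noindent{\it Large characteristic.}
Let $Y^t\in(\Z^k)^N$ be the words \eqref{e:words} produced from the message formed by the basis vectors of $\Z^k$. Every message over a field satisfies $y^t=\varphi Y^t$, for one specialization $\varphi$ and all $t$. Condition on $\sigma_1,\dots,\sigma_{a+3}$, and apply Proposition~\ref{p:levels} to the word $Y^{a+3}$ and the next $m'$ rounds, with $n=k$ and $w=\delta N$. For large $N$ we have $k+2m'+1\leq N$, so the assumptions hold if $\gamma\delta m'\geq1$. The resulting probability is at most
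$$
 N^4\big(2em'e^{-\gamma\delta m'}\big)^N,
$$
which is exponentially small if $m_0$ is large enough. Thus on $\mathcal G$, outside an event of exponentially small probability, every non-zero message as in (i) satisfies $\lev(y^t)<\theta N$ for some $t\leq M$. If $t=M$, then (i) holds since $\ell\theta\leq\eps$.

Fix $t<M$ and disjoint sets $I_1,\dots,I_\ell\subset[N]$ of total size at least $(R+\eps)N$. The words which are constant on each $I_l$ are specializations of one word $Z$, whose entries are basis vectors of a lattice $\Z^{n'}$ with $n'\leq(1-R-\eps)N+\ell$. Condition on all permutations except $\sigma_{t+1}$, and consider over $\Z^k\oplus\Z^{n'}$ the words
$$
 z:=Y^t,\qquad g:=(T_M\sigma_M\cdots\sigma_{t+2}T_{t+1})^{-1}Z.
$$
Suppose that a message has $\lev(y^t)<\theta N$ and that $y^M$ is constant on each $I_l$. Then there is a specialization $\varphi$ with $\lev(\varphi z)\leq\theta N$ and $\sigma_{t+1}\varphi z=\varphi g$. Since $k+n'+1\leq(1-\eps/2)N$, Lemma~\ref{l:predict}(b) applies. Summing over $t$ and over the sets, we get the bound
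$$
 M(\ell+1)^NN^4\,2^N(2e\theta/\eps)^{\eps N/2}=MN^4\,2^{-N}.
$$
This proves (i).

\smallskip

\noindent{\it Small characteristic.}
Fix a prime $p<p_0$. The minimum distance does not change under field extensions, so we may take $F=\F_p$. We may also assume that $\rho:=\delta_p(R)-\eps$ is positive. Choose $\eta>0$ with
$$
 2\eta\leq\big(1-R-h_p(\rho)\big)\ln p,
$$
and let $c$ be given by Lemma~\ref{l:small}. For a fixed message, this lemma bounds by $e^{-cm'N}$ the probability that
$$
 s(y^{t-1})\geq\delta N\quad\mbox{and}\quad H(y^t)\leq\ln p-\eta\qquad\mbox{for all }a+3<t\leq a+m.
$$
There are fewer than $p^N$ messages. If $m_0$ is so large that $cm'\geq2\ln p$, it follows that on $\mathcal G$, outside an event of probability at most $p^{-N}$, every non-zero message has $H(y^t)>\ln p-\eta$ for some $t\leq M$.

A word of weight at most $\rho N$ has entropy at most $h_p(\rho)\ln p\leq\ln p-\eta$, which settles the case $t=M$. Now fix a message and $t<M$, condition on all permutations except $\sigma_{t+1}$, and suppose that $H(y^t)>\ln p-\eta$. The word $\sigma_{t+1}y^t$ is uniform on a set of size at least $(N+1)^{-p}p^Ne^{-\eta N}$, and $y^M$ is its image under a fixed bijection. At most $p^{h_p(\rho)N}$ words have weight at most $\rho N$. Summing over $t$ and over the $p^{RN}$ messages, we bound the remaining failure probability by
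$$
 M(N+1)^pe^{\eta N}p^{(R+h_p(\rho)-1)N}\leq M(N+1)^pe^{-\eta N}.
$$
As only finitely many primes are involved, a single $m_0$ works for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume that $\eps<1$. Apply Theorem~\ref{t:general} to the repetition code with $a=0$, $\ell=1$ and $M=m$. The zero set of a codeword is one of its level sets, and $\delta_p(R)\leq1-R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Let $r\geq12$, and take $\gamma$ and $p_0$ from Proposition~\ref{p:levels} with $\theta=\eps$. For $1\leq j\leq k=N/r$ set
$$
 w_j:=10^{-4}N(j/N)^{1/3}\geq N^{3/5}.
$$
For messages with a given support of size $j$, the support of $\sigma_1y^0=A^{-1}y^1$ is one and the same uniformly random set of size $rj$. By Lemma~\ref{l:count}(b), the probability that some message of weight $j$ has $s(y^1)\leq w_j$ is at most
$$
 \binom kj(j/N)^{rj/6}\leq(j/N)^{(r/6-1)j}\leq(j/N)^{r/6-1}\,r^{1-j}.
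$$
The sum over $j$ is $O(N^{1-r/6})$.

Next, condition on $\sigma_1$ and fix a support of size $j$. For messages with this support, the words $y^1$ are specializations of one word over $\Z^j$. Since $j/N\leq1/r$ and $x\ln(e/x)=o(x^{1/3})$ as $x\to0$, we can choose $r_0$ so that for $r\geq r_0$ and all $j\leq k$,
$$
 j+3\leq5f(j)\leq\gamma w_j/2.
$$
Apply Proposition~\ref{p:levels} with one round, $n=j$ and $w=w_j$, and sum over the supports. The probability that some message of weight $j$, over a field of characteristic zero or at least $p_0$, has $s(y^1)\geq w_j$ and $\lev(y^2)\geq\eps N$ is at most
$$
 \binom NjN^4\binom{2N}{\leq4j}e^{-\gamma w_j}\leq N^4e^{5f(j)-\gamma w_j}\leq N^4\exp\big(-\gamma N^{3/5}/2\big).
$$
Summation over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dual}]
We may assume that $\eps<1$. Write $R=\kappa/b$ in lowest terms and let all entries of $P$ equal $1$. Take $m_1$ rounds with $A$ followed by $m_2$ rounds with $A^{-1}$, and put
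$$
 M:=m_1+m_2,\qquad U:=T_M\sigma_M\cdots T_1\sigma_1,\qquad G:=UE,\qquad G':=(U^{-1})^{\top}E',
$$
where $E'$ is the direct sum of $N/b$ copies of the map $z\mapsto(-P^\top z,z)$. Over every field, $E$ and $E'$ generate mutually dual codes and $U$ is invertible. Hence $G$ and $G'$ generate mutually dual codes as well.

Let $\omega$ be the permutation reversing the order of the coordinates. Since $A^\top=\omega A\omega$,
$$
 G'=\omega\,T_M^{-1}(\omega\sigma_M\omega)\cdots T_2^{-1}(\omega\sigma_2\omega)\,T_1^{-1}(\omega\sigma_1)\,E'.
$$
The permutations in brackets are independent and uniform, and a reordering within the blocks of $E'$ can be absorbed into the rightmost one. So $\omega G'$ is another instance of our model. Its local code is given by $-P^\top$ and has rate $1-R$, and it has $m_1$ rounds with $A^{-1}$ followed by $m_2$ rounds with $A$. This implies the bound on the number of operations.

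Choose $m_1$ by Theorem~\ref{t:general} for $P$ with $a=0$. Then choose $m_2$ by the same theorem for $-P^\top$ with $a=m_1$. In both cases take $\ell=1$, and let $p_0$ be the larger of the two thresholds. With probability $1-O(N^{-1/2})$ the conclusions hold for both matrices, which gives the second assertion.

Finally, let $G_I$ consist of the rows of $G$ indexed by $I$, and work over $\Q$ or over $\F_p$ with $p\geq p_0$. If $|I|>(R+\eps)N$, then no non-zero codeword vanishes on $I$, so $G_I$ has full column rank. If $|I|<(R-\eps)N$, then no non-zero dual codeword is supported in $I$, so $G_I$ has full row rank. In either case the diagonal entries of the Smith normal form of $G_I$ are non-zero and have only prime factors less than $p_0$. They act bijectively on $V$, and the third assertion follows.
\end{proof}

\end{document}
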